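\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Ot}{\widetilde{\mathcal{O}}}
\newcommand{\kb}{\bar{k}}
\newcommand{\Ab}{\mathbb{A}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\rem}{}
\let\remainder\relax
\DeclareMathOperator{\Tr}{Tr}

\title{Deterministic bivariate factorization in subcubic time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Weimann showed that a bivariate polynomial of degree $d$ with a regular fiber can be factored quickly once its adjoint polynomials modulo $(x)$ are known. We give deterministic subcubic algorithms that do without this input. Rational factorization takes one univariate factorization and $\Ot(d^{8/3})$ field operations. In characteristic zero or large, absolute factorization and the adjoints modulo $(x)$ take $\Oc(d^{2.858})$ operations. The algorithms use a table of constants that depends only on the field and on $d$. In characteristic zero they compute the table themselves, while over finite fields they are non-uniform. The proof combines residues at high precision, B\'ezout's theorem and a dimension count.
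\end{abstract}

\section{Introduction}

The fastest published deterministic algorithms for dense bivariate factorization lift the factors of one fiber and recombine them by linear algebra. For a polynomial of total degree $d$, they cost $\Oc(d^{\omega+1})$ operations in the rational case \cite{L06,L10} and $\Ot(d^4)$ in the absolute case \cite{CL}. Here $2\le\omega<3$ is a feasible exponent for matrix multiplication. The probabilistic algorithms of \cite{L10,CL} cost $\Ot(d^3)$. Later work gains on special fibers or special Newton polygons \cite{W15,W25}, but not in the dense worst case.

Weimann \cite{W} considered the space $A\subset k[y]$ of restrictions to $x=0$ of the adjoint polynomials of degree $d-2$. From a basis of $A$, he obtains the deterministic bounds $\Oc(d^\omega)$ in the rational case and $\Ot(d^4)$ in the absolute case. He asks whether $A$ can be found fast enough to make this useful. In this article we remove the extra input and bring both deterministic exponents below $3$.

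\medskip
\noindent\textbf{Main results.}
Let $k$ be a field of characteristic $p\ge0$. As in \cite{W}, the polynomial $F\in k[x,y]$ is subject to the hypothesis
\[
{\rm (H)}\qquad F(0,y)\ \text{is separable of degree}\ d=\deg F .
\]
We count arithmetic operations and zero tests in $k$, in the model of computation trees \cite{BCS}. Our algorithms read a \emph{table} of constants of $k$ that depends on $d$ but not on $F$. Theorem \ref{tab} says how to get it.

\begin{thm}\label{rat}
Over any field $k$, the rational factorization of a polynomial $F$ satisfying (H) can be computed deterministically with one factorization in $k[y]$ of degree $d$ and
\[
\Ot\big(d^{8/3}+d^{(\omega+3)/2}\big)
\]
operations in $k$.
\end{thm}

Every $\omega>9/4$ is feasible over every field \cite{OAI,DLSW}, so the bound is $\Ot(d^{8/3})$. With the same $\omega$, the bound of \cite{L06,L10} is about $d^{3.25}$.

Following \cite{CL,W}, an absolute factorization is a list of pairs $(Q_i,q_i)$, with $q_i\in k[t]$ monic and $Q_i\in k[x,y,t]$, such that the polynomials $Q_i(x,y,\alpha)$ with $q_i(\alpha)=0$ are the irreducible factors of $F$ over $\kb$, each occurring once.

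\begin{thm}\label{abs}
Assume $p=0$ or $p>d(d-1)$. For $F$ satisfying (H), the absolute factorization of $F$ and a basis of $A$ can be computed deterministically with
\[
\Ot\big(d^{\,3-\frac{3-\omega}{3+\omega}}\big)
\]
operations in $k$. No univariate factorization is needed.
\end{thm}

This exponent is less than $3$ for every $\omega<3$, and it tends to $20/7<2.858$ as $\omega\to9/4$. So $A$ can be computed, without resolving any singularity, in fewer operations than the factorization algorithms quoted above. In this sense the question of \cite{W} has a positive answer.

\begin{thm}\label{tab}
Tables for Theorems \ref{rat} and \ref{abs} can be obtained as follows.
\begin{enumerate}
\item[(i)] If $p=0$, or if an element of $k$ transcendental over $\Fp$ is given, a table can be computed deterministically within the stated bounds. The algorithms are then uniform and need no precomputation.
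\item[(ii)] Over any field, one random draw, made once and for all in a set of $d^{\Oc(1)}$ elements of $k$ or of an extension of degree $\Oc(\log d)$, gives with probability at least $1-2^{-8d^2}$ a table that is valid for all $F$ of degree $d$ simultaneously.
\end{enumerate}
\end{thm}

These results have three limits. We do not reach the exponent $\omega$ that \cite{W} obtains when $A$ is given. Over finite fields we have no fast deterministic construction of the table. In characteristic zero the integers in (i) have exponentially many digits, so (i) concerns arithmetic complexity only; those in (ii) have $\Oc(\log d)$ digits.

Here is the idea of the proof. The usual recombination system has about $d^2$ equations. We keep only $\ell d$ equations, read at precision $3\ell d$, for a parameter $\ell$. They may have spurious solutions. However, B\'ezout's theorem shows that $9d/\ell$ independent spurious solutions would impose at least $8d^2$ conditions on the table, and the coefficients of $F$ are too few to account for that. The remaining spurious solutions are removed one at a time, for $\Ot(d^2)$ operations each.

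Several ingredients come from earlier work. Recombination through traces goes back to Sasaki and his coauthors \cite{SSH}; see also \cite{BHKS}. Our exact test is a variant of the equations of Lecerf \cite{L10}, who uses an idea of Niederreiter \cite{N} in small characteristic. Tables valid for all inputs are in the spirit of the correct test sequences of Heintz and Schnorr \cite{HS}. Replacing generic constants by fast growing integers is a method of Strassen \cite{S} and Koiran \cite{Ko}. Used as black boxes, these methods repeat a probabilistic algorithm about as many times as $F$ has coefficients. Proposition \ref{key} is what lets us avoid this factor $d^2$.

\medskip
\noindent\textbf{Organization.}
Section \ref{S2} sets up recombinations and the exact test. Section \ref{S3} contains the key estimate on residues. Section \ref{S4} constructs the tables. Section \ref{S5} removes the spurious solutions, and Section \ref{S6} assembles the algorithms. We conclude in Section \ref{S7}. Standard results on fast polynomial arithmetic, Hensel lifting and linear algebra are used freely \cite{GG,BCS}.

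\section{Recombinations and an exact test}\label{S2}

\subsection{The recombination spaces}

We assume that $d\ge3$ and, as (H) allows, that $F$ is monic in $y$. Let $f=F(0,y)$ have roots $\alpha_1,\dots,\alpha_d$. Then $F=\prod_i(y-\varphi_i)$, where the series $\varphi_i(x)$ have coefficients in the separable closure of $k$ and $\varphi_i(0)=\alpha_i$. The absolute factors of $F$ are
\[
\bar F_j=\prod_{i\in S_j}(y-\varphi_i),\qquad j=1,\dots,\bar s,
\]
for a partition $(S_j)$ of $\{1,\dots,d\}$. The total degree of $\bar F_j$ is $d_j=|S_j|$. Let $\bar W\subset\kb^d$ be the space of vectors that are constant on each $S_j$.

We embed $\Ab=k[z]/(f(z))$ in $\kb^d$ by evaluation at the $\alpha_i$. The Galois group permutes the $S_j$, so $W=\Ab\cap\bar W$ satisfies $W\otimes\kb=\bar W$.

Let $f=f_1\cdots f_n$ be the factorization of $f$ over $k$, and let $F=\Fc_1\cdots\Fc_n$ be its lifting to $k[[x]][y]$. We identify $k^n$ with the elements of $\Ab$ that are constant modulo each $f_l$. The absolute factors of a rational factor are conjugate. Hence $\kb^n\cap\bar W$ is spanned by the \emph{recombination vectors} in $\{0,1\}^n$, which indicate the $\Fc_l$ dividing each of the $s$ rational factors of $F$. They form the reduced echelon basis of $W_0=k^n\cap W$.

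For $\mu\in\kb[[x]]^d$ and $h\in\kb[x,y]$, put
\[
T_\mu(h)=\sum_{i=1}^d\mu_i\,h(x,\varphi_i),\qquad
P_\mu=\sum_{i=1}^d\mu_i\frac{F}{y-\varphi_i}.
\]
Write $F=\sum_cF^{[c]}(x)y^c$, so that $\deg F^{[c]}\le d-c$, and let $F_x,F_y$ be the partial derivatives. Then
\begin{equation}\label{P}
P_\mu=\sum_{b+c<d}F^{[b+c+1]}\,y^c\,T_\mu(y^b),\qquad
P_\mu(x,\varphi_i)=\mu_i\,F_y(x,\varphi_i),
\end{equation}
and $F_y(x,\varphi_i)$ is a unit of $\kb[[x]]$. We also record a divisibility criterion.

\begin{rem}\label{div}
Let $Q$ be monic in $y$, with total degree equal to its degree in $y$. If $Q$ divides $F$ modulo $x^{d+1}$, then $Q$ divides $F$. Indeed, the remainder of $F$ by $Q$ has total degree at most $d$.
\end{rem}

\subsection{Testing one vector}

We call the characteristic \emph{small} if $0<p\le d(d-1)$, and \emph{large} otherwise, including $p=0$. For $\nu\in\kb^d$, let $G_\nu$ be the part of $P_\nu$ of total degree less than $d$. Let $\Dc=F_y\partial_x-F_x\partial_y$ and
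\[
\Phi(\nu)=F_y\,\Dc G_\nu-G_\nu\,\Dc F_y \bmod F .
\]
In small characteristic, fix $m\in\{3d,3d+1\}$ prime to $p$ and put
\[
\Psi(\nu)=G_\nu^p-F_y^{p-1}G_\nu \bmod (F,\,x^m-1).
\]
Let $\Theta=\Phi$ in large characteristic and $\Theta=(\Phi,\Psi)$ in small characteristic. The map $\Theta$ has $\Oc(d^2)$ coordinates. It is $\kb$-linear in the first case and $\Fp$-linear in the second.

\begin{lem}\label{test}
Let $\nu\in\kb^d$, and assume $\nu\in\Fp^d$ if the characteristic is small. Then $\nu\in\bar W$ if and only if $\Theta(\nu)=0$.
\end{lem}

\begin{proof}
Let $u=G_\nu/F_y$, seen as a rational function on the curve $\bar F_j=0$. Its degree is at most $d_j(d-1)$. By (\ref{P}), its value at $(0,\alpha_i)$ is $\nu_i$ for $i\in S_j$. On this curve $x$ is a separating variable and $\Dc$ acts as $F_y\,d/dx$. So $\Phi(\nu)=0$ means that $du/dx=0$ on every component.

If $\nu$ equals $c_j$ on each $S_j$, then $P_\nu=\sum_jc_j(F/\bar F_j)\,\partial_y\bar F_j=G_\nu$. Hence $u=c_j$ on each component, and $\Theta(\nu)=0$.

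Conversely, let $\Theta(\nu)=0$. It suffices to show that $u$ is constant on each component. This is clear if $p=0$. Otherwise $u=v^p$ for some function $v$. If $p>d(d-1)$, the degree bound forces $u$ to be constant.

Assume now that $p$ is small. For each of the $m$ roots $a$ of $x^m-1$, consider the $d_j$ roots $b$ of $\bar F_j(a,y)$, with multiplicities. If $b$ has multiplicity $e$ and $F_y(a,b)=0$, then $F_y(a,y)$ vanishes at $b$ to order at least $\max(1,e-1)\ge e/2$. So $\bar F_j$ and $F_y$ meet at $(a,b)$ with multiplicity at least $e/2$. By B\'ezout's theorem, the number of points $(a,b)$ with $F_y(a,b)\ne0$ is therefore at least
\[
md_j-2d_j(d-1)>d_j(d-1).
\]
At these points, $\Psi(\nu)=0$ gives $u^p=u=v^p$, hence $u=v$. The function $u-v$ has the same polar divisor as $u$, so it has more zeros than poles. Thus $v^p=v$ identically, and $u$ is constant.
\end{proof}

\begin{lem}\label{cost}
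The vector $\Theta(\nu)$ can be computed with $\Ot(d^2)$ operations in each of the following cases:
\begin{enumerate}
\item[(a)] $\nu\in k^n$, and the $\Fc_l$ are known modulo $x^d$;
\item[(b)] $\nu\in\Ab$, and the characteristic is large.
\end{enumerate}
\end{lem}

\begin{proof}
It is enough to compute $P_\nu$ modulo $x^d$, since $\Theta(\nu)$ then takes $\Oc(\log d)$ products and divisions of size $\Oc(d^2)$. In case (a), $P_\nu=\sum_l\nu_l(F/\Fc_l)\,\partial_y\Fc_l$ is computed along a subproduct tree.

In case (b), we work in $k[[x]][y]/(F)$, which embeds in $\kb[[x]]^d$ by $y\mapsto(\varphi_i)$. The derivation $\theta=xF_y^{-1}\Dc$ acts as $x\,d/dx$ on each coordinate. Let $\hat\nu$ satisfy $\hat\nu\equiv\nu(y)\bmod x$ and $\theta\hat\nu\equiv0\bmod x^d$. Since $1,\dots,d-1$ are invertible, the coordinates of $\hat\nu$ are the constants $\nu_i$ modulo $x^d$. By (\ref{P}), $P_\nu\equiv F_y\hat\nu$ modulo $(F,x^d)$.

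Writing $\hat\nu=\nu(y)+xw$ leads to an equation $(\theta+a)w\equiv\rho\bmod x^b$ with $a=1$ and $b=d-1$. We solve such equations, for $a\ge1$ and $a+b\le d$, by the usual divide and conquer method (compare \cite{BCOSSS}). If $b=1$, then $w=\rho/a$. Otherwise, let $w_0$ be a solution modulo $x^{b'}$, where $b'=\lceil b/2\rceil$. Then $w=w_0+x^{b'}w_1$, where
\[
(\theta+a+b')w_1\equiv x^{-b'}\big(\rho-(\theta+a)w_0\big)\bmod x^{b-b'} .
\]
Applying $\theta$ modulo $x^b$ costs $\Ot(db)$, so the total cost is $\Ot(d^2)$.
\end{proof}

\section{Residues at high precision}\label{S3}

Fix an integer $1\le\ell\le d$, and put
\[
N=3\ell d,\qquad \Hc=\{h\in\kb[x,y]:\ \deg_xh<N-2d,\ \deg_yh<d\}.
\]
For a subspace $U\subset\kb^d$, let $U[x]_{<d}$ be the span of the vectors $x^a\nu$ with $\nu\in U$ and $0\le a<d$. To $\mu\in\kb^d[x]_{<d}$ we attach the linear form on $\Hc$
\[
R_\mu(h)=\text{coefficient of }x^{N-1}\text{ in }T_\mu(h).
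\]
It is the sum of the residues of $\mu\,h\,dx/x^N$ at the points $(0,\alpha_i)$. In \cite{W}, the same pairing is taken against forms with simple poles, which are given by adjoints. Forms with poles of high order are much easier to write down. The next proposition says that they detect almost every vector $\mu$ with polynomial entries.

\begin{prop}\label{key}
We have $R_\mu=0$ for all $\mu\in\bar W[x]_{<d}$. If $U\subset\kb^d$ has dimension $r$ and $U\cap\bar W=0$, then the forms $R_\mu$ with $\mu\in U[x]_{<d}$ span a space of dimension at least
\[
d\,(r-d/\ell).
\]
\end{prop}

\begin{proof}
The power sum $\sum_{i\in S_j}\varphi_i^b$ is a polynomial in $x$ of degree at most $b$. So if $\mu\in\bar W[x]_{<d}$ and $h\in\Hc$, then $T_\mu(h)$ is a polynomial of degree at most
\[
(d-1)+(N-2d-1)+(d-1)<N-1 .
\]
This proves the first claim.

Let $Z\subset\kb^d[x]_{<d}$ be the kernel of $\mu\mapsto R_\mu$, and let $\mu\in Z$. Taking $h=x^ay^b$ shows that, for $b<d$, the series $T_\mu(y^b)$ is congruent modulo $x^N$ to a polynomial of degree less than $2d$. By (\ref{P}), there is a polynomial $P$ of total degree less than $3d$ such that
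\begin{equation}\label{approx}
P(x,\varphi_i)\equiv\mu_i\,F_y(x,\varphi_i)\bmod x^N,\qquad i=1,\dots,d .
\end{equation}
Choose $\lceil d_j/\ell\rceil$ indices in each $S_j$, and suppose that $\mu_i=0$ at all chosen indices. By (\ref{approx}), the intersection multiplicities of $P$ and $\bar F_j$ add up to at least $Nd_j/\ell=3d\,d_j$. By B\'ezout's theorem, $\bar F_j$ divides $P$. This holds for every $j$, so (\ref{approx}) gives $\mu=0$.

Thus an element of $Z$ is determined by its chosen coordinates, and
\[
\dim Z\le d\sum_j\lceil d_j/\ell\rceil\le d\,(\bar s+d/\ell).
\]
The space $(U\oplus\bar W)[x]_{<d}$ has dimension $d(r+\bar s)$, so its image has dimension at least $d(r-d/\ell)$. By the first claim, this is also the image of $U[x]_{<d}$.
\end{proof}

\section{Tables valid for every polynomial}\label{S4}

\begin{defn}
A \emph{table} is a finite list $\mathbf h$ of elements of $\Hc$. Given $F$, let
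\[
K_{\mathbf h}=\{\nu\in\kb^d:\ R_{x^a\nu}(h)=0\ \text{ for all }h\in\mathbf h\text{ and }0\le a<d\}.
\]
The table is \emph{valid} if $\dim K_{\mathbf h}<\bar s+9d/\ell$ for every $F\in\kb[x,y]$ of degree $d$ satisfying (H).
\end{defn}

The equations of $K_{\mathbf h}$ say that the coefficients of $x^{N-d},\dots,x^{N-1}$ in each $T_\nu(h)$ vanish. By Proposition \ref{key}, $K_{\mathbf h}$ always contains $\bar W$.

We view a table of $\ell$ polynomials as a point of $\kb^M$, where $M=\ell d(N-2d)\le3\ell^2d^2$. Put
\[
e=\tfrac12(d+1)(d+2)+2d+d^2,\qquad c=\ell\lceil 8d^2/\ell\rceil,\qquad\text{so that}\quad c\ge8d^2\ge2e+4 .
\]
The \emph{size} of an integer polynomial is the least $D$ such that its total degree is at most $D$ and the absolute values of its coefficients add up to at most $2^D$.

A \emph{formula} consists of a set $J$ of $c$ coordinates of $\kb^M$ and of integer polynomials $B_0$ and $B_j$, $j\in J$. Their variables are $w=(w_1,\dots,w_e)$ and the coordinates $t'$ outside $J$. A point $t\in\kb^M$ \emph{obeys} the formula if, for some $w\in\kb^e$,
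\[
B_0(w,t')\ne0\qquad\text{and}\qquad t_j=B_j(w,t')/B_0(w,t')\quad\text{for all }j\in J .
\]

\begin{lem}\label{formula}
There are an integer $D=d^{\Oc(1)}$ and a family of at most $(3d^5)^c$ formulas, made of polynomials of size at most $D$, such that every invalid table of $\ell$ polynomials obeys one of them. The implied constant is absolute.
\end{lem}

\begin{proof}
Let $F$ satisfy $\dim K_{\mathbf h}\ge\bar s+9d/\ell$. Let $U$ be a complement of $\bar W$ in $K_{\mathbf h}$, and let $\nu^1,\dots,\nu^d$ span $U$. The point $w$ will list the coefficients of $F$, the roots $\alpha_i$, the inverses $\beta_i=1/f'(\alpha_i)$ and the coordinates of the $\nu^l$.

The $d^2$ forms $R_{x^a\nu^l}$ vanish on each polynomial of the table. By Proposition \ref{key}, we can select $c/\ell=\lceil8d^2/\ell\rceil$ of them that are independent. Select as many monomials of $\Hc$ such that the corresponding minor $B_0$ is nonzero. In each of the $\ell$ polynomials, Cramer's rule expresses the coefficients of the selected monomials in terms of the other coefficients. This determines $c$ coordinates of the table. Since $\dim\Hc\le3d^3$, there are at most $(3d^5)^c$ possible selections.

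It remains to see that each $R_{x^a\nu^l}(x^{a'}y^b)$ is a fixed integer polynomial in $w$ of size $d^{\Oc(1)}$. Such bounds are preserved by sums and products of $d^{\Oc(1)}$ terms and by determinants of order $d^{\Oc(1)}$. So it suffices to treat the coefficients of $\varphi_i$ modulo $x^N$.

Write $\varphi_i=\alpha_i+\psi$ and $F(x,\alpha_i+y)=\sum F_{a,b}x^ay^b$. The $F_{a,b}$ are integer polynomials in $w$ of size $\Oc(d)$, and
\[
\psi=-\beta_i\sum_{(a,b)\ne(0,0),(0,1)}F_{a,b}\,x^a\psi^b .
\]
Iterating this identity writes the coefficient of $x^\kappa$ in $\psi$ as a sum over plane rooted trees. A vertex labelled $(a,b)$ has $b$ children and contributes the factor $-\beta_iF_{a,b}$, and the labels $a$ add up to $\kappa$. At most $\kappa$ vertices have $a\ge1$, and these include the leaves. All other vertices have at least two children. So a tree has fewer than $2\kappa$ vertices, and there are at most $(d+1)^{4\kappa}$ trees. Since $\kappa<N\le3d^2$, the claim follows.
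\end{proof}

From now on $D$ is a fixed power of $d$ as in Lemma \ref{formula}, with $D\ge M$. We put $E=D^6$. The next lemma is a pigeonhole argument of the kind used in \cite{S}.

\begin{lem}\label{ann}
Every invalid table of $\ell$ polynomials is a zero of a nonzero polynomial $\Pi$ in $M$ variables, with coefficients in $\{-1,0,1\}$ and degree less than $E$ in each variable.
\end{lem}

\begin{proof}
Take a formula that the table obeys, and let $L=D^3$. Consider the $L^cE^{M-c}$ monomials of degree less than $L$ in each $t_j$, $j\in J$, and less than $E$ in each other variable. In each of them, substitute $B_j/B_0$ for $t_j$ and multiply by $B_0^{cL}$. Since $cLD\le D^5$, the result is a monomial in $t'$ times an integer polynomial of size at most $D^5$.

Now sum these results over a subset of the monomials. All such sums are supported on a common set of at most
\[
(D^5+1)^e(E+D^5)^{M-c}\le 3L^{2e}E^{M-c}
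\]
monomials in $(w,t')$, because $(1+1/D)^M\le3$. Each coefficient has absolute value at most $E^M2^{D^5}$, so it takes at most $2^{2D^5}$ values. The binary logarithm of the number of possible sums is thus at most
\[
6D^5L^{2e}E^{M-c}<L^{2e+4}E^{M-c}\le L^cE^{M-c}.
\]
Hence two distinct subsets have the same sum. Let $\Pi$ be the sum of the monomials in the first subset minus the sum of those in the second. It vanishes at every point that obeys the formula.
\end{proof}

\begin{prop}\label{exist}(Proof of Theorem \ref{tab}.)
For every field $k$ there is a valid table of $\Oc(\ell\log d)$ polynomials with coefficients in $k$. More precisely:
\begin{enumerate}
\item[(i)] Let $\tau=2$ if $p=0$, and let $\tau\in k$ be transcendental over $\Fp$ otherwise. The table $(\tau,\tau^E,\tau^{E^2},\dots,\tau^{E^{M-1}})$ is valid, and it can be computed with $\Ot(\ell^2d^2)$ operations.
\item[(ii)] Let $\Sigma\subset\kb$ have $\sigma\ge36d^{10}D$ elements. The proportion of invalid tables in $\Sigma^M$ is at most $2^{-8d^2}$.
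\end{enumerate}
\end{prop}

\begin{proof}
(i) At this point, a polynomial $\Pi$ as in Lemma \ref{ann} evaluates to a nonempty signed sum of distinct powers of $\tau$, which is nonzero. Each entry is obtained from the previous one with $\Oc(\log d)$ multiplications.

(ii) Fix a formula and the coordinates $t'$. The possible values of $(t_j)_{j\in J}$ lie in the closure of the image of a rational map on $\kb^e$ of degree at most $D$. This variety has dimension at most $e$ and, by B\'ezout's inequality, degree at most $D^e$. A variety of dimension $e'$ and degree $\Delta$ has at most $\Delta\sigma^{e'}$ points in $\Sigma^c$ \cite{HS}. Since $e\le c/2$, the proportion of invalid tables is at most
\[
(3d^5)^c(D\sigma)^{c/2}\sigma^{-c}\le2^{-c}\le 2^{-8d^2}.
\]

If $k$ has at least $\sigma$ elements, take $\Sigma\subset k$. Otherwise take $\Sigma$ in an extension of degree $\Oc(\log d)$, and replace each polynomial of the table by its components in a basis of that extension. This can only shrink $K_{\mathbf h}$, so the table stays valid.
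\end{proof}

\section{Removing the spurious solutions}\label{S5}

We store a subspace $K\subset k^\kappa$, $\kappa\le d$, by a \emph{systematic basis}. This is a basis that restricts to the identity matrix on some set of coordinates, called pivots. Intersecting $K$ with a hyperplane then costs $\Oc(d^2)$.

In small characteristic we need one more operation. Suppose that some column $i$ of the basis has an entry outside $\Fp$. Let $a_l$ be the entries of this column, indexed by the pivots, so that $v_i=\sum_la_lv_l$ on $K$. Every $v\in K\cap\Fp^\kappa$ satisfies $\sum_l(a_l^p-a_l)v_l=0$, and this equation is not trivial on $K$. We call imposing it a \emph{Frobenius cut}. Thus, with $\Ot(d^2)$ operations, we either find that the basis lies in $\Fp^\kappa$, or we lower $\dim K$ by one without losing any vector of $\Fp^\kappa$.

\begin{lem}\label{sieve}
Let $\nu^1,\dots,\nu^\kappa$ be independent vectors of $\Ab$. In small characteristic, assume that they lie in $\Fp^n$ and that the $\Fc_l$ are known modulo $x^d$. Then the intersection of their span with $W$ can be computed with $\Ot(\kappa d^2)$ operations.
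\end{lem}

\begin{proof}
Compute the matrix $C$ with columns $\Theta(\nu^l)$, and let $V=\{v\in k^\kappa:\sum_lv_l\nu^l\in W\}$. Call $v$ \emph{admissible} if the characteristic is large or $v\in\Fp^\kappa$. For admissible $v$ we have $Cv=\Theta(\sum_lv_l\nu^l)$. By Lemmas \ref{test} and \ref{cost}, this product costs $\Ot(d^2)$, and it vanishes exactly when $v\in V$. Since $W_0$ is defined over the prime field, $V$ is spanned by admissible vectors. In particular $CV=0$.

Start from $K=k^\kappa$ and repeat the following until $K=0$. In small characteristic, make a Frobenius cut if one is possible. Otherwise take a basis vector $v$ of $K$, which is admissible, and compute $Cv$. If $Cv=0$, output $v$ and remove it from the basis. If $Cv\ne0$, take a row of $C$ that does not vanish on $v$, and intersect $K$ with its kernel.

At every stage, $V$ is the direct sum of the span of the outputs and of $V\cap K$, and $V\cap K$ is spanned by admissible vectors. Each step costs $\Ot(d^2)$ and lowers $\dim K$ by one.
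\end{proof}

Lemma \ref{sieve} spends $\Ot(d^2)$ operations on each true solution too. This is too much when $F$ has many factors, so we first set most of the true solutions aside.

\subsection{The rational case}

\begin{cor}\label{finrat}
Suppose that the $\Fc_l$ are known modulo $x^{d+1}$. Given a subspace $K\subset k^n$ that contains $W_0$ with codimension at most $r$, the recombination vectors can be computed with $\Ot(d^\omega+rd^2)$ operations.
\end{cor}

\begin{proof}
Compute a systematic basis of $K$. In small characteristic, make Frobenius cuts until it lies in $\Fp^n$. The cuts preserve $W_0$, so there are at most $r$ of them.

A recombination vector is the sum of the basis vectors whose pivots lie in its support. So each of the $s$ supports contains a pivot. There are at most $s+r$ pivots, so at most $2r$ of them share their support with another pivot. Hence all but at most $2r$ basis vectors are recombination vectors.

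For each basis vector in $\{0,1\}^n$, multiply the corresponding $\Fc_l$ modulo $x^{d+1}$. Accept the vector if the total degree of the product equals its degree $\delta$ in $y$. Recombination vectors are accepted, and accepted vectors lie in $W_0$ by Remark \ref{div}. One test costs $\Ot(\delta d)$. This adds up to $\Ot(d^2)$ for the recombination vectors and to $\Ot(rd^2)$ for the others.

Apply Lemma \ref{sieve} to the at most $2r$ basis vectors that were not accepted. Its output and the accepted vectors form a basis of $W_0$, which we put in reduced echelon form.
\end{proof}

\subsection{The absolute case}

Here the characteristic is large. Let $\varphi\in\Ab[[x]]$ be the root of $F$ with $\varphi(0)=z$. It specializes to $\varphi_i$ at $z=\alpha_i$.

We use directed evaluation \cite{HL} in the following form. Consider a computation tree of cost $\gamma$, inputs and outputs included, and an input with entries in $\Ab$. Then the outputs of the tree at all the specializations $z=\alpha_i$ can be computed deterministically with $\Ot(\gamma d)$ operations in $k$. They come as a splitting of $f$, with one output modulo each factor, and we glue them by Chinese remaindering. We may therefore describe a computation for one root $\alpha_i$ and multiply its cost by $\Ot(d)$.

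The next lemma recovers each factor of low degree from a single branch, as in \cite{Ka}.

\begin{lem}\label{low}
Given $\varphi$ modulo $x^N$, the roots $\alpha_i$ that lie on an absolute factor of degree at most $\ell$, and this factor for each of them, can be found with $\Ot(\ell^7d+\ell^2d^2)$ operations.
\end{lem}

\begin{proof}
For the root $\alpha_i$, find by linear algebra the least $\delta\le\ell$ for which some polynomial $Q$, of total degree $\delta$ and monic of degree $\delta$ in $y$, satisfies $Q(x,\varphi_i)\equiv0\bmod x^{\ell^2+1}$. Put $Q_i=Q$ if such a $Q$ exists, $Q(0,y)$ divides $f$, and $Q(x,\varphi_i)\equiv0\bmod x^{d+1}$. Otherwise put $Q_i=0$. This costs $\Ot(\ell^7+\ell d)$ per root. If $i\in S_j$ and $d_j\le\ell$, then B\'ezout's theorem gives $Q_i=\bar F_j$.

The $Q_i$ glue to an element of $\Ab[x,y]$ with $\Oc(\ell^2)$ coefficients $b(z)$. In a second pass, accept $\alpha_i$ if $Q_i\ne0$ and $b(y)\equiv b(\alpha_i)\bmod Q_i(0,y)$ for each coefficient $b$. This costs $\Ot(\ell^2d)$ per root. The condition says that $Q_{i'}=Q_i$ for every root $\alpha_{i'}$ of $Q_i(0,y)$. So the roots on factors of degree at most $\ell$ are accepted.

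Conversely, let $\alpha_i$ be accepted. Then $Q_i\equiv\prod_{i'}(y-\varphi_{i'})\bmod x^{d+1}$, the product being over the roots of $Q_i(0,y)$. By Remark \ref{div}, $Q_i$ divides $F$. Hence $\alpha_i$ lies on a factor of degree at most $\ell$.
\end{proof}

Let $g\in\Ab[y]$ be the polynomial such that $g(\alpha_i,y)=\bar F_j(0,y)$ for $i\in S_j$.

\begin{cor}\label{finabs}
Given $\varphi$ modulo $x^N$ and a subspace $K\subset\Ab$ that contains $W$ with codimension less than $9d/\ell$, the polynomial $g$ can be computed with $\Ot(d^\omega+d^3/\ell+\ell^7d+\ell^2d^2)$ operations.
\end{cor}

\begin{proof}
Lemma \ref{low} gives $g$ at the accepted roots. Let $K'\subset K$ and $W'\subset W$ consist of the elements that vanish at all these roots. Then $W'\otimes\kb$ is spanned by the indicator vectors of the $S_j$ with $d_j>\ell$, so $\dim W'\le d/\ell$. Since $K'/W'$ embeds in $K/W$, we have $\dim K'<10d/\ell$. We compute $K'$ by linear algebra, and then $W'=K'\cap W$ by Lemma \ref{sieve}.

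At each remaining root, $g(\alpha_i,y)$ is the gcd of $f$ and of the polynomials $\nu(y)-\nu(\alpha_i)$, where $\nu$ runs over a basis of $W'$. This costs $\Ot(d^2/\ell)$ per root.
\end{proof}

\section{Proofs of Theorems \ref{rat} and \ref{abs}}\label{S6}

Both algorithms use a valid table $\mathbf h$ of $\Ot(\ell)$ polynomials over $k$, given by Proposition \ref{exist}. In case (i) of that proposition, the cost $\Ot(\ell^2d^2)$ of building the table fits in the bounds below.

\subsection{Proof of Theorem \ref{rat}}

\noindent\textbf{Algorithm 1 (rational factorization).}

\smallskip
\noindent\textbf{Input:} $F\in k[x,y]$ satisfying (H).\\
\textbf{Output:} the irreducible factors of $F$ over $k$.
\begin{itemize}
\item Step 1. Factor $f$ over $k$, and compute $\Fc_1,\dots,\Fc_n$ modulo $x^N$.
\item Step 2. Compute the equations of $K=k^n\cap K_{\mathbf h}$.
\item Step 3. Compute a basis of $K$.
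\item Step 4. Compute the recombination vectors by Corollary \ref{finrat}.
\item Step 5. Return the corresponding products of the $\Fc_l$ modulo $x^{d+1}$.
\end{itemize}

\begin{prop}\label{algo1}
Algorithm 1 is correct. Besides the factorization of $f$, it takes
\[
\Ot(\ell^2d^2+\ell d^\omega+d^3/\ell)
\]
operations in $k$.
\end{prop}

\begin{proof}
Correctness follows from $W_0\subset K$ and Corollary \ref{finrat}.

\emph{Steps 1 and 5.} Multifactor Hensel lifting costs $\Ot(dN)=\Ot(\ell d^2)$. The final products cost $\Ot(d^2)$.

\emph{Step 2.} For $\nu\in k^n$ we have $T_\nu(h)=\sum_l\nu_l\Tr_l(h)$, where $\Tr_l$ is the trace of $k[[x]][y]/(\Fc_l)$ over $k[[x]]$. The series $\Tr_l(h)$ is the coefficient of $y^{\deg f_l-1}$ in the remainder of $h\,\partial_y\Fc_l$ by $\Fc_l$. For one $h$, a remainder tree gives all the $\Tr_l(h)$ modulo $x^N$ with $\Ot(dN)$ operations. The whole table costs $\Ot(\ell^2d^2)$.

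\emph{Step 3.} There are $\Ot(\ell d)$ equations in $n\le d$ unknowns, so the cost is $\Ot(\ell d^\omega)$.

\emph{Step 4.} The space $(K/W_0)\otimes\kb$ embeds in $K_{\mathbf h}/\bar W$. Since the table is valid, Corollary \ref{finrat} applies with $r=9d/\ell$.
\end{proof}

Take $\ell=\lceil d^{1/3}\rceil$ if $\omega\le7/3$, and $\ell=\lceil d^{(3-\omega)/2}\rceil$ otherwise. The cost is $\Ot(d^{8/3})$ in the first case and $\Ot(d^{(\omega+3)/2})$ in the second. This proves Theorem \ref{rat}.

\subsection{Proof of Theorem \ref{abs}}

The bound $\Ot(d^4)$ in \cite{CL,W} comes from the search for one element that separates all the absolute factors. We separate only half of them at a time.

\begin{lem}\label{sep}
In large characteristic, the absolute factorization of $F$ and a basis of $A$ can be computed from $F$ and $g$ with $\Ot(d^{(\omega+3)/2})$ operations.
\end{lem}

\begin{proof}
Split $f$ according to the degree $\delta$ of $g(\alpha_i,y)$. Let $f_*$ be one of the pieces. It collects $s_*$ absolute factors of degree $\delta$, so its degree is $d_*=\delta s_*$.

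For $a=1,\dots,2d_*$, compute the characteristic polynomial of $g(z,a)$ in $k[z]/(f_*)$. It equals
\[
\chi_a(t)=\prod_j\big(t-\bar F_j(0,a)\big)^{\delta},
\]
the product being over these $s_*$ factors. Each $\chi_a$ costs $\Ot(d_*^{(\omega+1)/2})$: the traces of the first $d_*$ powers of $g(z,a)$ are given by the deterministic power projection algorithm of \cite{Sh}, and $\chi_a$ follows from its power sums. A squarefree decomposition then gives the product $q_a$ of the linear factors of multiplicity exactly $\delta$.

Two of the polynomials $\bar F_j(0,y)$ agree at fewer than $\delta$ points. So for some $a$, at most $\delta s_*^2/(4d_*)=s_*/4$ pairs agree, and then $\deg q_a\ge s_*/2$. Choose $a$ with $\deg q_a\ge s_*/2$, and put $q=q_a$, $\xi=g(z,a)$ and $f^\circ=\gcd(f_*,q(\xi))$.

The element $\xi$ takes distinct values on the absolute factors collected by $f^\circ$. Hence, modulo $f^\circ$, each coefficient of $g$ is a unique polynomial in $\xi$ of degree less than $\deg q$. We find these polynomials by linear algebra over $k$, with $\Ot(d_*^\omega)$ operations. This gives $g^\circ\in(k[t]/(q))[y]$, whose specializations at the roots of $q$ are the corresponding $\bar F_j(0,y)$. We then repeat with $f_*/f^\circ$. Each piece needs $\Oc(\log d)$ rounds, so all pieces together cost $\Ot(d^{(\omega+3)/2})$.

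Next, lift each factorization $f=g^\circ\cdot(f/g^\circ)$ over $k[t]/(q)$ to a factorization of $F$ modulo $x^{\delta+1}$. The inverse of $f/g^\circ$ modulo $g^\circ$ is $\partial_yg^\circ/f'$, so only the inverse of $f'$ modulo $f$ is needed. The lifting $Q$ of $g^\circ$ gives the pair $(Q,q)$, with $\Ot(d\,\delta\deg q)$ operations. The integers $\delta\deg q$ add up to $d$, so all liftings cost $\Ot(d^2)$.

Finally, take the elements of $\Ab$ equal to $\xi^i$ modulo $f^\circ$ and to $0$ modulo $f/f^\circ$, for $0\le i<\deg q$ and for all rounds. They form a basis of $W$. By \cite[Sections 4 and 5]{W}, the space $A$ has dimension $d-\bar s$, and $\sum_i\nu_iH(\alpha_i)/f'(\alpha_i)=0$ for all $H\in A$ and $\nu\in\bar W$. Therefore
\[
A=\{H\in k[y]:\ \deg H<d,\ \ \Tr_{\Ab/k}(\nu H/f')=0\ \text{ for all }\nu\in W\},
\]
which is computed with $\Ot(d^\omega)$ operations.
\end{proof}

\noindent\textbf{Algorithm 2 (absolute factorization).}

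\smallskip
\noindent\textbf{Input:} $F\in k[x,y]$ satisfying (H), with $p=0$ or $p>d(d-1)$.\\
\textbf{Output:} the absolute factorization of $F$ and a basis of $A$.
\begin{itemize}
\item Step 1. Compute $\varphi$, and $h(x,\varphi)$ for all $h\in\mathbf h$, modulo $x^N$.
\item Step 2. Compute a basis of $K=\Ab\cap K_{\mathbf h}$.
\item Step 3. Compute $g$ by Corollary \ref{finabs}.
\item Step 4. Apply Lemma \ref{sep}.
\end{itemize}

\begin{prop}\label{algo2}
Algorithm 2 is correct. For $\ell=\Oc(d^{1/5})$, it takes
\[
\Ot\big(\ell^{(\omega+1)/2}d^{(\omega+3)/2}+d^3/\ell\big)
\]
operations in $k$.
\end{prop}

\begin{proof}
Correctness follows from $W\subset K$, Corollary \ref{finabs} and Lemma \ref{sep}.

\emph{Step 1.} We evaluate $\ell$ polynomials of degree at most $d$ in $y$ at an element $\psi$ of $\Ab[x]/(x^N)$ by baby steps and giant steps \cite{BK}. Let $b=\lceil\sqrt{\ell d}\,\rceil$ and compute $1,\psi,\dots,\psi^b$. Cut the polynomials into slices of degree less than $b$ in $y$, which gives $\Oc(b)$ slices in all. Evaluating the slices is the product of an $\Oc(b)\times b$ matrix by a $b\times d$ matrix over $k[x]/(x^N)$. Horner's rule in $\psi^b$ then takes $\Oc(b)$ multiplications in $\Ab[x]/(x^N)$. The cost is
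\[
\Ot(Nd\,b^{\omega-1})=\Ot\big(\ell^{(\omega+1)/2}d^{(\omega+3)/2}\big).
\]
The table needs $\Oc(\log d)$ such batches. Newton iteration gives $\varphi$ with $\Oc(\log d)$ evaluations of $F$ and $F_y$, so it fits in the same bound.

\emph{Step 2.} The equations are $\Tr_{\Ab/k}(\rho\,\nu)=0$, where $\rho$ runs over the coefficients of $x^{N-d},\dots,x^{N-1}$ in the series $h(x,\varphi)$. Solving them costs $\Ot(\ell d^\omega)$, which is dominated by Step 1.

\emph{Steps 3 and 4.} Since the table is valid, $\dim K<\bar s+9d/\ell$, so Corollary \ref{finabs} applies. Its terms $\ell^7d$ and $\ell^2d^2$ are $\Oc(d^{12/5})$. They are dominated by Step 1, and so is the cost of Lemma \ref{sep}.
\end{proof}

Take $\ell=\lceil d^{(3-\omega)/(3+\omega)}\rceil$, which is $\Oc(d^{1/5})$. The two terms of Proposition \ref{algo2} are then of the same order, and Theorem \ref{abs} follows.

\begin{rem}
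The table affects only the running time. Since $K_{\mathbf h}$ contains $\bar W$ for every table, both algorithms return the right answer even when the table is not valid.
\end{rem}

\section{Conclusion}\label{S7}

Under hypothesis (H), rational factorization has subcubic deterministic arithmetic complexity, up to one univariate factorization. In characteristic zero or large, so do absolute factorization and the computation of the adjoints modulo $(x)$. The main tool is that residues at precision $3\ell d$ detect all but a fraction $1/\ell$ of the polynomial vectors that are not constant on components.

Two problems remain open here. The first is to reach the exponent $\omega$ deterministically without a basis of $A$. Our scheme cannot do so: writing down $\ell d$ dense equations and then removing $d/\ell$ spurious solutions one at a time already costs $\ell d^2+d^3/\ell\ge d^{5/2}$. The second is to construct valid tables with small entries quickly and deterministically. This would make Theorem \ref{rat} uniform over finite fields.

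\end{document}
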